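\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newcommand{\bba}{\mathbb{A}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\fbar}{\overline{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defnn}[thm]{Definition}
\newtheorem{remarkk}[thm]{Remark}

\title[Isotrivial abelian varieties over large fields]{Additive polynomials and the rank of isotrivial abelian varieties over large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an infinite finitely generated field of odd characteristic $p$, and let $A/K$ be a nonzero abelian variety of dimension at most $4$ which is geometrically isogenous to an abelian variety over a finite field. We prove Larsen's conjecture for $A$: for every $n$ and all $\sigma_1,\ldots,\sigma_n\in\Gal(K_s/K)$, the Mordell--Weil group of $A$ over the fixed field of $\sigma_1,\ldots,\sigma_n$ has infinite rank. The same holds in any dimension if $A$ receives, geometrically, a nonconstant map from a Galois cover of $\bbp^1_{\fbar}$ whose degree is a power of a prime $\ell\neq p$.
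\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an infinite finitely generated field, $K_s$ a separable closure of $K$, $G_K=\Gal(K_s/K)$, and $A/K$ a nonzero abelian variety. G.~Frey and M.~Jarden \cite{fj} proved that $A$ has infinite rank over the fixed field $K_s(\sigma_1,\ldots,\sigma_n)$ for almost all $(\sigma_1,\ldots,\sigma_n)\in G_K^n$. The assertion that there are no exceptional tuples goes back to M.~Larsen \cite{larsen} and is known as Larsen's conjecture. It is closely related to the conjecture of M.~Junker and J.~Koenigsmann \cite{jk} that, over an infinite field with finitely generated absolute Galois group, a smooth curve with one rational point has infinitely many (see \cite{fp}).

For $n=1$, B.-H.~Im \cite{im} proved Larsen's conjecture for elliptic curves over number fields having a rational point which is killed neither by $2$ nor by $3$. Im and Larsen \cite{il1} then proved it for $n=1$ and all abelian varieties in characteristic $\neq 2$. Much less is known for $n\geq 2$. Some elliptic curves can be treated with Heegner points \cite{ci}, \cite{cik} or, conditionally, with root numbers \cite{dd}. In \cite{il2}, Im and Larsen used the Hales--Jewett theorem to find points on split hyperelliptic curves, and in \cite{il3} they developed this into a proof for all elliptic curves in characteristic $0$. Their construction rests on Kummer theory and needs a hyperelliptic curve mapping to $A$. They point out that, by a theorem of G.~P.~Pirola \cite{pirola}, there is in general no such curve once $\dim A\geq 3$.

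This leads to the question whether arbitrarily many automorphisms can be controlled on a \emph{nonabelian} cover of the line. We show that they can, for every Galois cover $X\to\bbp^1$ over $\fbar$ whose group is an $\ell$-group with $\ell\neq p$, whatever its nilpotency class. As a result, Larsen's conjecture holds, for all $n$, for every abelian variety in characteristic $p$ which geometrically receives a nonconstant map from such an $X$ (Theorem \ref{thm:rank}). Our main application is the following case of the conjecture (Theorem \ref{thm:main} and Corollary \ref{cor:main}).
\begin{quote}
\emph{If $K$ has odd characteristic $p$, $1\leq\dim A\leq 4$, and $A$ is geometrically isogenous to an abelian variety over $\fbar$, then $A(K_s(\sigma_1,\ldots,\sigma_n))$ has infinite rank for every $n$ and all $\sigma_1,\ldots,\sigma_n\in G_K$.}
\end{quote}
Nothing is assumed about rational points or rational torsion, and all twists are included. This falls short of the full conjecture: we prove nothing in characteristic $0$, or for abelian varieties without an isotrivial factor. We do not know whether every abelian threefold or fourfold over $\fbar$ receives a map from a hyperelliptic curve, and the proof does not depend on the answer.

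The strategy is as follows. As in \cite{im}, we look for one Galois cover $Y$ of the line which accounts for all tuples at once. We want every subgroup of its Galois group generated by $n$ elements to fix some nonconstant map $Y\to X$. We obtain $Y$ by pulling $X$ back along rational functions $x_V$, indexed by the subspaces $V$ of a large finite vector space. Each $x_V$ is a quotient of two additive polynomials, and the map that it induces on first homology is a sum of contributions from the separate vectors of $V$. M\"obius inversion then gives a linear relation among the tensor powers of these maps, and Frobenius weights lift the relation to the group ring of the fundamental group. (Criteria of this kind are familiar from the functional equations of $\ell$-adic polylogarithms; see \cite{deligne}, \cite{nw}.) The subspace $V=0$ gives a trivial solution of our problem, and the relation forces a second solution, in the manner of the Chevalley--Warning theorem.

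In section 2, we construct the cover $Y$.

In section 3, we specialize $Y$ and deduce that the rank is infinite. Here we descend by a trace, as in \cite{il3}, and get independent points from the Hilbert irreducibility theorem, as in \cite{larsen} and \cite{im}.

In section 4, we show that for $p$ odd, every nonzero abelian variety of dimension at most $4$ over $\fbar$ receives a nonconstant map from a tower of double covers of the line.

In section 5, we combine these results.

\section{Coverings of $\bbp^1$ indexed by the subspaces of a finite vector space}

\begin{defnn}
Let $\Omega$ be an algebraically closed field and $\ell$ a prime different from its characteristic. An \emph{$\ell$-cover} over $\Omega$ is a smooth connected projective curve $X/\Omega$ with a Galois morphism $\pi:X\to\bbp^1$ whose group is an $\ell$-group.
\end{defnn}

In this section and the next, we fix an $\ell$-cover $\pi:X\to\bbp^1$ over $\fbar$, with group $G$. Choose a finite field $k=\bbf_q$ such that all branch points lie in $\bbp^1(k)$, an element $\omega\in\fbar\setminus k$, and a point $O\in X$ above $\omega$. Then choose a finite field $k'\supseteq k$ over which $X$, $\pi$, $O$ and the elements of $G$ are defined. Let $F=k'(\theta)$ with $\theta$ transcendental, and let
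$$U=\bba^1_F\setminus k,$$
with coordinate $x$. Over $U$, the curve $X$ is a $G$-torsor.

Let $n\geq 1$ be an integer. Put
$$c=|G|,\qquad N=nc,\qquad E=k+k\theta+\cdots+k\theta^{N-1}\subseteq F.$$
The letter $V$ always denotes a $k$-subspace of $E$. We define
$$P_V(z)=\prod_{v\in V}(z+v),\qquad x_V(s)=\frac{P_V(\omega s)}{P_V(s)}\in F(s).$$
Let $U'$ be the affine line over $F$ with coordinate $s$, with the points $-v$ and $-v/(\omega-a)$ removed for all $0\neq v\in E$ and $a\in k$. Then $0\in U'(F)$, and the functions
$$u_{a,v}=\frac{v+(\omega-a)s}{v+s}\qquad (a\in k,\ 0\neq v\in E)$$
are units on $U'$.

\begin{lem}\label{lem:factor}
For every $V$ and every $a\in k$,
\begin{equation}\label{eq:factor}
x_V-a=(\omega-a)\prod_{0\neq v\in V}u_{a,v}.
\end{equation}
In particular, $x_V$ is a morphism $U'\to U$ with $x_V(0)=\omega$. It is constant if and only if $V=0$.
\end{lem}

\begin{proof}
Since its roots form a $k$-vector space, $P_V$ is a $k$-linear polynomial (\cite{goss}, \S1.2). Hence $P_V(\omega s)-aP_V(s)=P_V((\omega-a)s)$, and division by $P_V(s)$ gives \eqref{eq:factor}. So every $x_V-a$ is a unit on $U'$, and $x_V(0)=\omega$ because $u_{a,v}(0)=1$.

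If $V=0$, then $x_V=\omega$. Suppose $V\neq 0$, and take $a=0$ in \eqref{eq:factor}. The numerator vanishes at the points $-v/\omega$ and the denominator at the points $-v$, for $0\neq v\in V$. Comparing coefficients of powers of $\theta$ shows that $\omega E\cap E=0$. So there is no cancellation, and $x_V$ is not constant.
\end{proof}

If $V$ has codimension $r$ in $E$, put
$$\mu_V=(-1)^rq^{r(r-1)/2}.$$
This is the M\"obius function of the lattice of subspaces. Note that $\ell\nmid\mu_V$.

\begin{lem}\label{lem:mobius}
Let $H'$ and $H$ be $\bbz_\ell$-modules, and let $\psi_v:H'\to H$ be a linear map for each $0\neq v\in E$. Put $\psi_V=\sum_{0\neq v\in V}\psi_v$. Then
$$\sum_V\mu_V\,\psi_V^{\otimes j}=0\qquad\mbox{for } 0\leq j<N,$$
where $\psi_V^{\otimes 0}$ is the identity of $\bbz_\ell$.
\end{lem}

\begin{proof}
If $V_0\subseteq E$ is a subspace of codimension $m\geq 1$, the $q$-binomial theorem gives
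$$\sum_{V\supseteq V_0}\mu_V=\sum_{r=0}^m\binom{m}{r}_{\!q}(-1)^rq^{r(r-1)/2}=\prod_{i=0}^{m-1}(1-q^i)=0.$$
Now expand $\sum_V\mu_V\psi_V^{\otimes j}$. The coefficient of $\psi_{v_1}\otimes\cdots\otimes\psi_{v_j}$ is the above sum for the span $V_0$ of $v_1,\ldots,v_j$, and $V_0\neq E$ since $j<N$.
\end{proof}

Let $\Pi$ and $\Pi'$ be the maximal pro-$\ell$ quotients of the geometric fundamental groups of $U$ and $U'$, based at $\omega$ and $0$ respectively. They are free pro-$\ell$ groups of finite rank (\cite{sga1}, Expos\'e XIII, Corollaire 2.12). Since the base points are rational, $G_F$ acts on both groups, and each $x_V$ induces a $G_F$-equivariant homomorphism
$$\varphi_V:\Pi'\to\Pi.$$
The homomorphism $\varphi_0$ is trivial.

Let $H$ and $H'$ be the abelianizations of $\Pi$ and $\Pi'$. Kummer theory gives a functorial identification
$$H=\Hom\bigl(\cO(U_{F_s})^*/F_s^*,\ \bbz_\ell(1)\bigr),$$
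and likewise for $H'$. All the removed points are rational, so $G_F$ acts on $H$ and $H'$ through the cyclotomic character. The group $\cO(U_{F_s})^*/F_s^*$ is free on the functions $x-a$, $a\in k$. For $0\neq v\in E$, let $\psi_v:H'\to H$ be dual to the homomorphism $x-a\mapsto u_{a,v}$. By \eqref{eq:factor}, the map $H'\to H$ induced by $\varphi_V$ is
$$\psi_V=\sum_{0\neq v\in V}\psi_v.$$

Let $I$ and $I'$ be the augmentation ideals of the completed group rings $\bbz_\ell[[\Pi]]$ and $\bbz_\ell[[\Pi']]$, and put
$$R=\bbz_\ell[[\Pi]]/I^c,\qquad R'=\bbz_\ell[[\Pi']]/(I')^c.$$
We also write $\varphi_V$ for the induced ring homomorphism $R'\to R$.

\begin{lem}\label{lem:weights}
The $\bbz_\ell$-modules $R$ and $R'$ are free of finite rank. There are isomorphisms
$$R\otimes\bbq_\ell\cong\bigoplus_{j=0}^{c-1}H^{\otimes j}\otimes\bbq_\ell,\qquad R'\otimes\bbq_\ell\cong\bigoplus_{j=0}^{c-1}(H')^{\otimes j}\otimes\bbq_\ell,$$
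independent of $V$, under which each $\varphi_V$ becomes $\bigoplus_j\psi_V^{\otimes j}$.
\end{lem}

\begin{proof}
The completed group ring of a free pro-$\ell$ group on $\gamma_1,\ldots,\gamma_m$ is the ring of noncommutative power series over $\bbz_\ell$ in the elements $\gamma_i-1$ (\cite{serre}, Chapter I, \S1.5). Hence multiplication gives natural isomorphisms $H^{\otimes j}\cong I^j/I^{j+1}$, and $R$ is free of finite rank. The same holds for $\Pi'$, and $\varphi_V$ induces $\psi_V^{\otimes j}$ on the $j$-th graded pieces.

Choose $\tau\in G_F$ which induces the Frobenius automorphism of $\fbar/k'$, and let $\lambda=|k'|$. Then $\tau$ acts on $I^j/I^{j+1}$ as the scalar $\lambda^j$. So $\prod_{j=0}^{c-1}(\tau-\lambda^j)$ kills $R$. The numbers $\lambda^j$ are distinct, so $\tau$ is diagonalizable on $R\otimes\bbq_\ell$. Its $\lambda^j$-eigenspace lies in the $j$-th step of the filtration and maps isomorphically onto $(I^j/I^{j+1})\otimes\bbq_\ell$. This defines the first isomorphism, and the second is defined in the same way, with the same $\tau$. Since $\varphi_V$ commutes with $\tau$, it respects the eigenspaces, and on each of them it agrees with the induced map of graded pieces.
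\end{proof}

Let $\rho:\Pi\to G$ be the monodromy homomorphism of the pointed $G$-torsor $(X,O)$, and put $\rho_V=\rho\circ\varphi_V$.

\begin{prop}\label{prop:kill}
For any $\gamma_1,\ldots,\gamma_n\in\Pi'$, there is a subspace $V\neq 0$ such that $\rho_V(\gamma_1)=\cdots=\rho_V(\gamma_n)=1$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:weights}, after tensoring with $\bbq_\ell$ the map $\varphi_V^{\otimes n}:(R')^{\otimes n}\to R^{\otimes n}$ is the direct sum of the maps $\psi_V^{\otimes(j_1+\cdots+j_n)}$, for $0\leq j_1,\ldots,j_n<c$. Here $j_1+\cdots+j_n<N$. Since $R^{\otimes n}$ is torsion-free, Lemma \ref{lem:mobius} gives
\begin{equation}\label{eq:relation}
\sum_V\mu_V\,\varphi_V^{\otimes n}=0\qquad\mbox{on }(R')^{\otimes n}.
\end{equation}

As $G$ is an $\ell$-group, the augmentation ideal of $\bbf_\ell[G]$ is nilpotent. It has dimension $c-1$, so its $c$-th power is zero. Therefore $\rho$ induces a ring homomorphism $R\to\bbf_\ell[G]$. Evaluate \eqref{eq:relation} at $\gamma_1\otimes\cdots\otimes\gamma_n$ and map the result to $\bbf_\ell[G]^{\otimes n}=\bbf_\ell[G^n]$. We get
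$$\sum_V\mu_V\,\bigl[(\rho_V(\gamma_1),\ldots,\rho_V(\gamma_n))\bigr]=0.$$
The subspace $V=0$ contributes $\mu_0\not\equiv 0\pmod\ell$ to the coefficient of the identity element of $G^n$. So some other subspace contributes to it too.
\end{proof}

\begin{cor}\label{cor:cover}
For every $n\geq 1$, there are a nonempty open subset $U'\subseteq\bba^1_F$ and a finite \'etale Galois cover $Y\to U'$ over $F$ with the following properties.
\begin{enumerate}
\item The curve $Y$ is geometrically connected, and the Galois group $\widetilde G$ is an $\ell$-group.
\item For each subgroup $\Gamma\leq\widetilde G$ generated by $n$ elements, there is a nonconstant $F$-morphism $f_\Gamma:Y\to X$ such that $f_\Gamma\circ g=f_\Gamma$ for all $g\in\Gamma$.
\end{enumerate}
\end{cor}

\begin{proof}
The fiber product over $U'$ of the pullbacks $x_V^*X$, for all $V$, is a torsor under $\prod_VG$. Above $0$ it has the $F$-point whose coordinates are all $O$. Let $Y$ be the connected component of this point. Then $Y$ is geometrically connected, because it has a rational point, and it is Galois over $U'$ with group its stabilizer $\widetilde G\leq\prod_VG$. Hence $\widetilde G$ is the geometric monodromy group, that is, the image of $(\rho_V)_V:\Pi'\to\prod_VG$.

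Given $\Gamma$, lift its generators to $\gamma_1,\ldots,\gamma_n\in\Pi'$ and choose $V\neq 0$ by Proposition \ref{prop:kill}. Then $\Gamma$ has trivial image in the factor indexed by $V$, so the projection $f_\Gamma:Y\to x_V^*X\to X$ is $\Gamma$-invariant. It lies over $x_V$, which is nonconstant by Lemma \ref{lem:factor}.
\end{proof}

Note that the field $F=k'(\theta)$ does not depend on $n$. This is essential below, where the ground field has to be enlarged before $n$ is known.

\section{Infinite rank for abelian varieties which receive a map from an $\ell$-cover}

A profinite group is called \emph{small} if it has finitely many open subgroups of each index. Topologically finitely generated groups are small, and so are open subgroups of small groups. If $G_L$ is small, then $\Hom(G_L,\bbz/\ell\bbz)$ is finite. So by the Burnside basis theorem, there is an $n\geq 1$ such that every finite $\ell$-group quotient of $G_L$ is generated by $n$ elements.

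We need two lemmas to show that the traces of our points are independent.

\begin{lem}\label{lem:diff}
Let $Y\to U'$ be a connected finite \'etale Galois cover, with group $\widetilde G$, of an open subset of the line over an algebraically closed field. Let $\phi:Y\to A$ be a nonconstant morphism to an abelian variety. Then there is $g\in\widetilde G$ such that $\phi\circ g-\phi$ is constant on only finitely many fibers of $Y\to U'$.
\end{lem}

\begin{proof}
A $\widetilde G$-invariant morphism $Y\to A$ factors through the rational curve $U'$, so it is constant. This applies to $\sum_g\phi\circ g$. If every $\phi\circ g-\phi$ were constant, it would follow that $|\widetilde G|\phi$, and hence $\phi$, is constant. So some $\beta=\phi\circ g-\phi$ is nonconstant. Then $\beta$ is not invariant, say $\beta\circ g'\neq\beta$, and these two morphisms agree at only finitely many points of $Y$.
\end{proof}

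\begin{lem}\label{lem:hilbert}
Let $K_0$ be an infinite finitely generated field of characteristic $p$, let $L_0/K_0$ be a finite Galois extension with group $\Delta$, and let $M/L_0$ be finite and separable. Let $Y\to U'\subseteq\bba^1$ be a finite \'etale cover over $L_0$ with $Y$ geometrically connected, and let $Y^\delta$ be its conjugate by $\delta\in\Delta$. Then there are infinitely many $s\in U'(L_0)$ such that the absolute Galois group of $M\fbar$ acts transitively on the geometric points of the product of fibers
$$\prod_{\delta\in\Delta}(Y^\delta)_{\delta(s)}.$$
\end{lem}

\begin{proof}
Let $b_1,\ldots,b_r$ be a basis of $L_0/K_0$. The linear map
$$(z_1,\ldots,z_r)\mapsto\Bigl(\sum_iz_i\,\delta(b_i)\Bigr)_{\delta\in\Delta}$$
is invertible over $L_0$. Through it, the geometrically irreducible variety $\prod_\delta Y^\delta$ is a finite \'etale cover, of degree $d$ say, of an open subset of the affine space with coordinates $z_i$. Its fiber over $z\in K_0^r$ is the product in the statement, for $s=\sum z_ib_i$.

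The group $\Gal(M\fbar/M)$ is isomorphic to $\widehat\bbz$. Let $M'$ be the subextension of degree $d$. The field $K_0$ is Hilbertian, and a separable Hilbert subset of $(M')^r$ contains one of $K_0^r$ (\cite{frj}, Theorem 13.4.2 and Corollary 12.2.3). So for infinitely many $z\in K_0^r$ the fiber is irreducible over $M'$. Over $M$, such a fiber is the spectrum of a field of degree $d$ which is linearly disjoint from $M'$. The intersection of this field with $M\fbar$ has degree dividing $d$, so it lies in $M'$ and must be $M$. Hence the fiber stays irreducible over $M\fbar$.
\end{proof}

\begin{thm}\label{thm:rank}
Let $K$ be a field of characteristic $p$ which is not algebraic over $\bbf_p$, and suppose that $G_K$ is small. Let $A/K$ be an abelian variety. Suppose that for some prime $\ell\neq p$ and some $\ell$-cover $X$ over $\fbar$, there is a nonconstant morphism $X_{\overline K}\to A_{\overline K}$. Then $A(K)$ has infinite rank.
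\end{thm}

\begin{proof}
Choose $k'$ and $O$ for $X$ as in section 2, and let $J/k'$ be the Jacobian of $X$. The given morphism induces a nonzero homomorphism $h:J_{\overline K}\to A_{\overline K}$. Homomorphisms of abelian varieties are defined over the separable closure, so $h$ is defined over a finite Galois extension $L/K$ containing $k'$. The morphism
$$\alpha:X_L\to A_L,\qquad \alpha(P)=h([P-O]),$$
is nonconstant. Every torsion point of $h(J)$ is the image of a torsion point of $J$, and these all lie in $J(\fbar)$.

Choose $n\geq 1$ such that every finite $\ell$-group quotient of $G_L$ is generated by $n$ elements. Choose $\theta\in K$ transcendental over $\bbf_p$. Let $Y\to U'$, $\widetilde G$ and $f_\Gamma$ be given by Corollary \ref{cor:cover}, over $F=k'(\theta)\subseteq L$. For each $n$-generated subgroup $\Gamma$, apply Lemma \ref{lem:diff} to $\phi_\Gamma=\alpha\circ f_\Gamma$. We get elements $g_\Gamma\in\widetilde G$ and a finite set $\Sigma\subseteq U'(\overline K)$ such that none of the morphisms
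$$\beta_\Gamma=\phi_\Gamma\circ g_\Gamma-\phi_\Gamma$$
is constant on the fiber over a point outside $\Sigma$.

Let $\Delta=\Gal(L/K)$. There are a finitely generated subfield $K_0\subseteq K$ containing $\theta$ and a Galois extension $L_0/K_0$ with $L=L_0\otimes_{K_0}K$, such that $A$ is defined over $K_0$, $k'\subseteq L_0$, and $h$ is defined over $L_0$. Let $K_{0,s}$ be the separable closure of $K_0$ in $K_s$. We will show that $A(K\cap K_{0,s})$ has infinite rank. Suppose not. Then there is a finite extension $M$ of $L_0$ in $K_{0,s}$ such that every point of $A(K\cap K_{0,s})$ has a nonzero integer multiple in $A(M)$.

Choose $s\in U'(L_0)\setminus\Sigma$ as in Lemma \ref{lem:hilbert}, and a point $y\in Y(K_{0,s})$ above $s$. The $G_L$-orbit of $y$ is $\Gamma y$, for a subgroup $\Gamma\leq\widetilde G$ which is isomorphic to a quotient of $G_L$. So $\Gamma$ is generated by $n$ elements. Since $\phi_\Gamma$ is defined over $L$ and is $\Gamma$-invariant, we have $\phi_\Gamma(y)\in A(L)$. Lift each $\delta\in\Delta$ to $\tau_\delta\in G_K$, with $\tau_1=1$, and put $y_\delta=\tau_\delta(y)$. This is a point of $Y^\delta$ above $\delta(s)$. Then
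$$Q=\operatorname{Tr}_{L/K}\phi_\Gamma(y)=\sum_{\delta\in\Delta}\phi_\Gamma^\delta(y_\delta)\ \in\ A(K\cap K_{0,s}),$$
where the conjugate morphisms $\phi_\Gamma^\delta:Y^\delta\to A$ are defined over $L_0$.

By the choice of $s$, there is $\tau\in\Gal(K_{0,s}/M\fbar)$ such that $\tau(y)=g_\Gamma y$ and $\tau(y_\delta)=y_\delta$ for all $\delta\neq 1$. Hence
$$\tau(Q)-Q=\beta_\Gamma(y).$$
A nonzero integer multiple of $Q$ is fixed by $\tau$, so $\beta_\Gamma(y)$ is a torsion point. It lies in $h(J)$, so it is defined over $L_0\fbar$. But $\beta_\Gamma$ is defined over $L_0$, and $\Gal(K_{0,s}/M\fbar)$ is transitive on the fiber of $Y$ over $s$. Therefore $\beta_\Gamma$ is constant on this fiber, which contradicts $s\notin\Sigma$.
\end{proof}

The same construction gives points on the curve itself.

\begin{prop}\label{prop:curve}
Let $X$ be an $\ell$-cover over $\fbar$, and let $k'$ be as in section 2. Then $X(K)$ is infinite for every infinite field $K\supseteq k'$ such that $G_K$ is small.
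\end{prop}

\begin{proof}
If $K$ is algebraic over $\bbf_p$, this follows from the Weil bound. Otherwise, choose a transcendental $\theta\in K$, and choose $n$ for $G_K$ as above. Apply Corollary \ref{cor:cover}. For each of the infinitely many points $y\in Y(K_s)$ lying over $U'(K)$, some $f_\Gamma(y)$ lies in $X(K)$. There are finitely many maps $f_\Gamma$, and each has finite fibers.
\end{proof}

\section{Towers of double covers and abelian varieties of dimension at most $4$}

In this section, $\Omega$ is an algebraically closed field of characteristic $\neq 2$.

\begin{defnn}
A projective variety $Z/\Omega$ is \emph{$2$-accessible} if there is a nonconstant morphism from a $2$-cover over $\Omega$ to $Z$.
\end{defnn}

Let $\Omega(t)^{\rm quad}$ be the union of all finite towers of quadratic extensions of $\Omega(t)$. It is the maximal Galois pro-$2$ extension of $\Omega(t)$, and it has no quadratic extension. Thus $Z$ is $2$-accessible if and only if it has a point over $\Omega(t)^{\rm quad}$ which is not in $Z(\Omega)$. In particular, curves of genus $\leq 1$ and hyperelliptic curves are $2$-accessible. If $C'\to C$ is a Galois cover of curves whose degree is a power of $2$, and $C$ is $2$-accessible, then so is $C'$.

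The next proof uses the classical relation between curves of genus $3$ with a point of order $2$ and bielliptic curves of genus $4$ (see \cite{dr}). We arrange it so that no smoothness assumption on the auxiliary curve is needed.

\begin{lem}\label{lem:genus3}
Every smooth connected projective curve $C/\Omega$ of genus $\leq 3$ is $2$-accessible.
\end{lem}

\begin{proof}
We may assume that $C$ has genus $3$ and is not hyperelliptic. Then its symmetric square is isomorphic to a symmetric theta divisor $\Theta$ in its Jacobian $J$. Let $e\in J$ have order $2$, let $t_e$ be translation by $e$, and put $\Theta'=t_e(\Theta)$. The divisors $\Theta$ and $\Theta'$ are irreducible, ample and distinct. So the scheme $D=\Theta\cap\Theta'$ has pure dimension $1$, and its ideal sheaf has the resolution
$$0\to\cO_J(-\Theta-\Theta')\to\cO_J(-\Theta)\oplus\cO_J(-\Theta')\to\mathcal I_D\to 0.$$
The inverse of an ample line bundle on $J$ has cohomology only in degree $3$ (\cite{mumford}, \S16). Hence $H^0(\mathcal I_D)=H^1(\mathcal I_D)=0$. It follows that $H^0(\cO_D)=\Omega$ and that $H^1(\cO_J)$ injects into $H^1(\cO_D)$. The resolution also gives $\chi(\cO_D)=0+2-8=-6$.

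The group $T=\langle t_e,-1\rangle$, of order $4$, acts on $D$. Since $t_e$ acts freely, the quotient $D/\langle t_e\rangle$ has Euler characteristic $-3$. So the $t_e$-invariant part of $H^1(\cO_D)$ has dimension $4$. It contains the $3$-dimensional space $H^1(\cO_J)$, on which $-1$ acts as $-1$. Therefore
$$\dim H^1(\cO_{D/T})=\dim H^1(\cO_D)^T\leq 1.$$

Let $D_0$ be a reduced irreducible component of $D$, and let $Z$ be the normalization of its image in $D/T$. The map $H^1(\cO_{D/T})\to H^1(\cO_Z)$ is surjective, so $Z$ has genus $\leq 1$. As $|T|$ is invertible in $\Omega$, the extension $\Omega(D_0)/\Omega(Z)$ is Galois, with group a subquotient of $T$. Hence $D_0$ is $2$-accessible, and so is $\Theta$. Thus $C$ has a nonconstant effective divisor of degree $2$ over $\Omega(t)^{\rm quad}$. This divisor is a sum of two rational points, and at least one of them is nonconstant.
\end{proof}

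\begin{lem}\label{lem:special}
Let $p$ be odd, and let $S$ be the ring of Witt vectors of $\fbar$. Let $\mathcal B$ be a projective abelian scheme over $S$. If its geometric generic fiber is $2$-accessible, then so is its special fiber $B$.
\end{lem}

\begin{proof}
Choose a $2$-cover $X$ with a nonconstant map to the geometric generic fiber. The cover, its automorphisms over $\bbp^1$ and the map are defined over a finite extension $\mathcal K$ of the fraction field of $S$. Replace $S$ by the valuation ring of $\mathcal K$, whose residue field is still $\fbar$.

Let $\mathcal Z\subseteq\mathcal B$ be the closure of the image of $X$. It is flat and projective over $S$, so its special fiber is a curve in $B$. Let $\xi$ be a generic point of this curve. Choose a valuation ring of $\mathcal K(X)$ which dominates $\cO_{\mathcal Z,\xi}$, and let $\kappa$ be its residue field. Then $B$ has a nonconstant point over $\kappa$.

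The field $\mathcal K(X)$ is a tower of quadratic extensions of a rational function field $\mathcal K(t)$. So $\kappa$ is a tower of extensions of degree $\leq 2$ of the residue field $\kappa_0$ of $\mathcal K(t)$. In particular, $\kappa_0$ is transcendental over $\fbar$. The ruled residue theorem \cite{ohm} says that the residue field of a valuation of $\mathcal K(t)$, if it is not algebraic over that of $\mathcal K$, is a rational function field in one variable over a finite extension of it. Hence $\kappa_0\cong\fbar(t)$, and $\kappa$ embeds in $\fbar(t)^{\rm quad}$ over $\fbar$.
\end{proof}

For dimension $4$, we need the following known result on Prym varieties.

\begin{prop}\label{prop:prym}
Consider the double covers $C'\to C$ of smooth complex projective curves such that $C$ has genus $3$ and there are four branch points. Their Prym varieties are abelian fourfolds with a polarization of type $(1,2,2,2)$, and the Prym map to the moduli space of such polarized fourfolds is dominant.
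\end{prop}

\begin{proof}
See \cite{bcv} and \cite{nr}. Both moduli spaces have dimension $10$, and the Prym map is generically finite.
\end{proof}

\begin{prop}\label{prop:four}
If $p$ is odd, every abelian variety $B/\fbar$ with $1\leq\dim B\leq 4$ is $2$-accessible.
\end{prop}

\begin{proof}
Passing to an abelian subvariety and then changing it by an isogeny, we may assume that $B$ is simple and principally polarized. If $\dim B\leq 3$, then $B$ is the Jacobian of a smooth curve \cite{ou}, and Lemma \ref{lem:genus3} applies.

Let $\dim B=4$. Let $S$ be as in Lemma \ref{lem:special}, and identify an algebraic closure of its fraction field with $\bbc$. Let $\mathcal M$ be the moduli scheme over $S$ of principally polarized abelian fourfolds with level $4$ structure. It is smooth of relative dimension $10$ (see \cite{fc}), and $B$ gives a point $m$ of its special fiber.

If $C'\to C$ is as in Proposition \ref{prop:prym}, then $C'$ is $2$-accessible by Lemma \ref{lem:genus3}. Hence so is every abelian variety isogenous to its Prym variety. The moduli spaces for the principal polarization and for type $(1,2,2,2)$ have a common finite cover, over which the two abelian varieties are isogenous. So by Proposition \ref{prop:prym}, there is a closed subset $Z\subseteq\mathcal M_\bbc$ of dimension $<10$ outside which every fourfold is $2$-accessible.

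Choose an \'etale map from a neighborhood of $m$ to $\bba^{10}_S$ which sends $m$ to the origin of the special fiber. By Hensel's lemma, it identifies the lifts of $m$ to $\mathcal M(S)$ with $(pS)^{10}$. This set is Zariski dense in $\bba^{10}_\bbc$, so some lift avoids $Z$. Apply Lemma \ref{lem:special} to this lift.
\end{proof}

\section{The main result: isotrivial abelian varieties of dimension at most $4$}

\begin{thm}\label{thm:main}
Let $K$ be a field of odd characteristic $p$ which is not algebraic over $\bbf_p$, and suppose that $G_K$ is small. Let $A/K$ be an abelian variety. Suppose that there are an abelian variety $B/\fbar$ of dimension at most $4$ and a nonzero homomorphism $B_{\overline K}\to A_{\overline K}$. Then $A(K)$ has infinite rank.
\end{thm}

\begin{proof}
The homomorphism is nonzero on some simple abelian subvariety of $B$, so we may assume that $B$ is simple. Then $B_{\overline K}$ is simple too, and the homomorphism has finite kernel. By Proposition \ref{prop:four}, there is a $2$-cover $X$ over $\fbar$ with a nonconstant map to $B$. The composite $X_{\overline K}\to A_{\overline K}$ is nonconstant, and Theorem \ref{thm:rank} applies with $\ell=2$.
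\end{proof}

\begin{cor}\label{cor:main}
Let $K$ be an infinite finitely generated field of odd characteristic $p$. Let $A/K$ be an abelian variety with $1\leq\dim A\leq 4$ which is geometrically isogenous to an abelian variety over $\fbar$. Then for every $n$ and all $\sigma_1,\ldots,\sigma_n\in G_K$, the group $A(K_s(\sigma_1,\ldots,\sigma_n))$ has infinite rank.
\end{cor}

\begin{proof}
The field $K_s(\sigma_1,\ldots,\sigma_n)$ is not algebraic over $\bbf_p$, and its absolute Galois group is topologically generated by the $\sigma_i$. Apply Theorem \ref{thm:main} over this field.
\end{proof}

We also get a statement in the direction of the Junker--Koenigsmann conjecture. The finite field in it does not depend on the number of generators of the Galois group.

\begin{cor}
Let $C$ be a smooth projective geometrically connected curve of genus $\leq 3$ over a finite field $k_0$ of odd characteristic. There is a finite extension $k'/k_0$ such that $C(K)$ is infinite for every infinite field $K\supseteq k'$ whose absolute Galois group is small.
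\end{cor}

\begin{proof}
By Lemma \ref{lem:genus3}, there is a $2$-cover $X$ with a nonconstant map to $C_{\fbar}$. Enlarge the field $k'$ of section 2 so that it contains $k_0$ and this map is defined over it. Then apply Proposition \ref{prop:curve}.
\end{proof}

\begin{remarkk}
Theorem \ref{thm:rank} also applies in arbitrarily large dimension. For example, let $p$ be odd and let $C'/\fbar$ be obtained from a curve of genus $\leq 3$ by any finite sequence of double covers. Then $C'$ is $2$-accessible. So Larsen's conjecture holds for every abelian variety in characteristic $p$ which geometrically shares a nonzero isogeny factor with the Jacobian of $C'$.

The restriction to isotrivial factors comes from \eqref{eq:factor}. That identity needs $P_V$ to be linear over a field containing the branch points, so this field must be finite. We do not know a substitute for the functions $x_V$ for general branch points or in characteristic $0$.
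\end{remarkk}

\end{document}
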